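# The scalar–two vector boson vertex in a magnetic field: saturation at high perpendicular momentum and expansion beyond the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fermion-loop amplitude for $V+V\to\phi$, with $\phi$ a neutral scalar and $V$ a massless vector boson, in a homogeneous magnetic field. The four on-shell polarization amplitudes are written as finite scalar integrals for any field strength and then analyzed in two regions. For a weak field and high perpendicular momentum, a case left open by Jaber-Urquiza and Sanchez, we obtain convergent Airy-type integrals. As the product of field and momentum grows, the amplitudes approach limits that depend on the kinematics only through a momentum fraction, and one of these limits is shown never to vanish. For a strong field we give all four amplitudes in elementary functions through order $1/B$, two orders beyond the leading lowest Landau level term, with an error $O(B^{-2}\ln B)$. The amplitudes absent from the lowest level fall as $B^{-1}\ln B$, not exponentially, and the two mixed amplitudes are different.

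## I. Introduction

The coupling of a neutral scalar to two gauge bosons is generated by loops of charged particles. It controls the two-photon decay of the Higgs boson [1] and similar processes of mesons and hypothetical light scalars. Since the loop is charged, the coupling responds to magnetic fields such as those of heavy ion collisions and compact stars [2].

Nielsen [3] derived finite, gauge invariant proper time expressions for $H\to\gamma\gamma$ in a homogeneous field and used them mainly to locate a singularity of the $W$ loop. Jaber-Urquiza and Sanchez [4] computed the fermion loop for arbitrary field strength as a threefold integral over Dirac traces in $D$ dimensions. They evaluated it for a weak field and low momentum, where the production of scalars is inhibited. They left unsolved the integrals for a weak field and high perpendicular momentum, and treated the strong field at leading order with a proper time cutoff. That leading term, linear in $B$, had been obtained in closed form by Kuznetsov, Mikheev and Rumyantsev [5].

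More is known about the pseudoscalar triangle. It has been studied in a crossed field at small and large dynamical parameter [6], in a general constant field with worldline methods [7], and recently in magnetic fields of arbitrary strength [8]. The two-gluon one-photon triangle is treated in Ref. [9]. To our knowledge, neither the high momentum limit of the scalar vertex nor its strong field expansion beyond the lowest Landau level (LLL) at finite momenta has been given.

Here we obtain both. The strong field result is Eq. (20), and the high momentum results are Eqs. (26)–(29). The tools are not new: we use the worldline representation [7,10], the reduction of a weak field to a crossed one [11], and an expansion in exponentials of the proper times, as used for the photon polarization tensor [12].

Sections II and III fix the model and the amplitudes. Section IV computes the loop, and Sec. V analyzes the field regions. Section VI discusses the cross section and Sec. VII concludes. The integrations and error estimates are in the appendices.

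## II. Model

We use the model of Ref. [4], whose fermion sector is

$$
\mathcal L=\bar\psi\left[\gamma^\mu(i\partial_\mu-\mathcal A_\mu)-m-h\phi\right]\psi,\qquad \mathcal A_\mu=qA_\mu+gV_\mu. \tag{1}
$$

The potential $A_\mu$ describes a field $B$ along $z$. By Furry's theorem the amplitude is even in $qB$, so we take $\beta\equiv qB>0$. We work at order $hg^2$ and write $\mathcal N\equiv hg^2m/4\pi^2$.

For bosons of momenta $p_1,p_2$ and polarizations $a,b$, the unpolarized cross section is

$$
\sigma=\frac{\pi}{4m_\phi^2}\sum_{a,b}|\mathcal M_{ab}|^2\,\delta(w^2-m_\phi^2),\qquad w=p_1+p_2. \tag{2}
$$

## III. Polarization structure of the vertex

We parametrize the on-shell momenta and polarizations by

$$
\begin{aligned}
p_j&=\kappa_j(\cosh y_j,\cos\theta_j,\sin\theta_j,\sinh y_j),\\
\epsilon_{j\perp}&=(0,-\sin\theta_j,\cos\theta_j,0),\qquad
\epsilon_{j\parallel}=(\sinh y_j,0,0,\cosh y_j).
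\end{aligned}\tag{3}
$$

Up to phases, $\epsilon_\perp$ and $\epsilon_\parallel$ are the vectors $\hat L$ and $\hat L^*$ of Ref. [4]. With $y=y_2-y_1$ and $\theta=\theta_2-\theta_1$, the invariants we need are

$$
P=\kappa_1\kappa_2\cosh y,\qquad W\equiv w_\parallel^2=\kappa_1^2+\kappa_2^2+2P,\qquad m_\phi^2=2\kappa_1\kappa_2(\cosh y-\cos\theta). \tag{4}
$$

There are four amplitudes. Reference [4] keeps three, identifying the two mixed ones by boson exchange. Exchange symmetry, however, also exchanges the momenta. It gives $\mathcal M_{\parallel\perp}$ as $\mathcal M_{\perp\parallel}$ with $\kappa_1\leftrightarrow\kappa_2$, and Sec. V B shows that these differ.

## IV. One-loop vertex for arbitrary field strength

To first order in $\phi$, the loop generates

$$
\mathcal L_{\rm eff}=-h\phi\langle\bar\psi\psi\rangle=hm\,\phi(x)\int_0^\infty dT\,e^{-m^2T}\,{\rm tr}\langle x|e^{-T\mathcal H}|x\rangle, \tag{5}
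$$

where $\mathcal H$ is the squared massless Dirac operator in Euclidean space. Placing the scalar at the origin, the kernel is an integral over closed paths [10],

$$
\sum_{\lambda=\pm1}\int_{x(0)=x(T)=0}\!\!\!Dx\;e^{-\int d\tau\,(\dot x^2/4-i\mathcal A\cdot\dot x)}\;{\rm tr}\,\mathcal P\,e^{\int d\tau\,\vec\sigma\cdot(\vec{\mathcal B}+i\lambda\vec{\mathcal E})}. \tag{6}
$$

Here $\lambda$ is the chirality, and $\vec{\mathcal E},\vec{\mathcal B}$ are the fields of $\mathcal A$. In this section $a\cdot b=\vec a\cdot\vec b-a^0b^0$.

A boson with field amplitudes $\vec e,\vec b$ inserts
$$g\int d\tau\,[\,i\epsilon\cdot\dot x+\vec\sigma\cdot(\vec b+i\lambda\vec e)\,]\,e^{ip\cdot x}.$$
For $\epsilon\to p$ the integrand is a total derivative, so the Ward identities hold at each $T$.

### A. Integration over paths

Take the insertions at $\tau_1<\tau_2$ and define

$$
Tv_1=\tau_1,\quad Tv_2=T-\tau_2,\quad Tv_3=\tau_2-\tau_1,
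$$
$$
z=\beta T,\quad z_j=zv_j,\quad S=\sinh z,\quad S_j=\sinh z_j,\quad \omega=z_3-z_1-z_2+i\theta .
$$

The path integral is Gaussian, with normalization $(4\pi T)^{-2}z/S$. For $Z=x^1+ix^2$, inverting $-\frac14\partial_\tau^2-\frac\beta2\partial_\tau$ with Dirichlet conditions gives

$$
\langle Z(\tau)\bar Z(\tau')\rangle=\frac{4}{\beta S}\,e^{-\beta(\tau-\tau')}\sinh\beta\tau_<\,\sinh\beta(T-\tau_>).
$$

Hence

$$
\langle a\cdot x(\tau_1)\,b\cdot x(\tau_2)\rangle=
\begin{cases}
2\,a\cdot b\;Tv_1v_2, & a,b\ \text{in the }(t,z)\text{ plane},\\[2pt]
\dfrac{2S_1S_2}{\beta S}\cosh(z_3+i\alpha), & a,b\ \text{transverse unit vectors},
\end{cases}\tag{7}
$$

where $\alpha$ is the azimuth of $b$ relative to $a$. The two plane waves therefore average to $e^{\Phi}$, with $\Phi=\Phi_\parallel+\Phi_\perp$ and

$$
\begin{aligned}
\Phi_\parallel&=T\left(\kappa_1^2v_1v_3+\kappa_2^2v_2v_3+Wv_1v_2\right),\\
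\Phi_\perp&=-\frac{\kappa_1^2S_1\sinh(z-z_1)+\kappa_2^2S_2\sinh(z-z_2)+2\kappa_1\kappa_2S_1S_2\cosh(z_3+i\theta)}{\beta S}.
\end{aligned}\tag{8}
$$

The factor $i\epsilon_j\cdot\dot x$ is contracted either with the plane waves, giving $O_j$, or with the other such factor, giving $O_{12}$. Differentiating Eq. (7), and writing $k$ for the boson other than $j$, we find

$$
\begin{aligned}
O_j^\parallel&=-2\kappa_kv_k\sinh y, & O_{12}^{\parallel\parallel}&=2\cosh y\left[T^{-1}-\delta(\tau_1-\tau_2)\right],\\
O_j^\perp&=i\rho_j, & O_{12}^{\perp\perp}&=\frac{2\beta}{S}\cosh\omega-2\cos\theta\,\delta(\tau_1-\tau_2).
\end{aligned}\tag{9}
$$

The mixed $O_{12}$ vanishes, and

$$
\rho_j=\frac2S\left[\kappa_kS_k\sinh(z_3-z_j+i\theta)-\kappa_jS_j\sinh(z-z_j)\right]. \tag{10}
$$

### B. Spin trace

For the vectors (3), the matrix $\vec\sigma\cdot(\vec b+i\lambda\vec e)$ equals $i\kappa_jN_j$ in the $\perp$ state and $-\lambda\kappa_jN_j$ in the $\parallel$ state, where

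$$
N_j=\begin{pmatrix}1&\lambda e^{-\lambda y_j-i\theta_j}\\-\lambda e^{\lambda y_j+i\theta_j}&-1\end{pmatrix}. \tag{11}
$$

Only three traces occur:

$$
\begin{gathered}
{\rm tr}\,e^{z\sigma_3}=2\cosh z,\qquad {\rm tr}\,e^{z\sigma_3}N_j=2S,\\
{\rm tr}\,e^{z_2\sigma_3}N_2e^{z_3\sigma_3}N_1e^{z_1\sigma_3}=2\cosh z-2\cosh(\omega+\lambda y).
\end{gathered}\tag{12}
$$

The opposite ordering $\tau_2<\tau_1$ amounts to $(y,\theta)\to(-y,-\theta)$. We denote the sum over both orderings by $\sum_\pm$. Summing over $\lambda$ gives

$$
\mathcal M_{ab}=\mathcal N\int_0^\infty dT\,e^{-m^2T}\,\frac zS\sum_\pm\int d^2v\;e^{\Phi}K_{ab}, \tag{13}
$$

where $d^2v=dv_1dv_2$ covers the triangle $v_j\ge0$, $v_1+v_2+v_3=1$. With $\Sigma=\kappa_1\kappa_2(\cosh z-\cosh\omega\cosh y)$, the kernels are

$$
\begin{aligned}
K_{\parallel\parallel}&=\cosh z\left[\frac{2-\delta(v_3)}{T}\cosh y+4\kappa_1\kappa_2v_1v_2\sinh^2y\right]+\Sigma,\\
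K_{\perp\perp}&=\cosh z\left[\frac{2\beta}{S}\cosh\omega-\frac{\delta(v_3)}{T}\cos\theta-\rho_1\rho_2\right]-S(\kappa_1\rho_2+\kappa_2\rho_1)-\Sigma,\\
K_{\perp\parallel}&=i\kappa_1\sinh y\left[\kappa_2\sinh\omega-2v_1(\rho_1\cosh z+\kappa_1S)\right].
\end{aligned}\tag{14}
$$

The delta function has full weight on the edge $v_3=0$. The divergence theorem gives the identity, also used in Ref. [3],

$$
\int d^2v\,[2-\delta(v_3)]\,F=-\int d^2v\,\mathcal DF,\qquad \mathcal D=v_1\partial_{v_1}+v_2\partial_{v_2}. \tag{15}
$$

The poles at $T=0$ thus cancel after the $v$ integration, and no regulator is needed. Since $\Phi_\parallel\le TW/4$, Eq. (13) converges for $W<4m^2$. Elsewhere it is defined by continuation through ${\rm Im}\,m^2<0$.

## V. Behavior in the different field regions

### A. Zero field and low energy

At $\beta=0$ we have $\Phi=Tv_1v_2m_\phi^2$. Equations (13)–(15) then give the known amplitude [1],

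$$
\begin{gathered}
\mathcal M_{\parallel\parallel}=-\mathcal M_{\perp\perp}=2\mathcal NJ\kappa_1\kappa_2(1-\cosh y\cos\theta),\\
\mathcal M_{\perp\parallel}=-2\mathcal NJ\kappa_1\kappa_2\sinh y\sin\theta,\qquad J=\int d^2v\,\frac{1-4v_1v_2}{m^2-v_1v_2m_\phi^2}.
\end{gathered}\tag{16}
$$

For any $\beta$, the low energy theorem [1] states that the terms of second order in the momenta are generated by $h\phi\,\partial_m\mathcal L_{\rm EH}$. Here $\mathcal L_{\rm EH}$ is the unsubtracted Euler–Heisenberg Lagrangian [13]:

$$
\partial_m\mathcal L_{\rm EH}=\frac{m}{4\pi^2}\int_0^\infty dT\,e^{-m^2T}\,ab\cot aT\coth bT,\qquad b^2-a^2=\mathcal B^2-\mathcal E^2,\quad ab=\vec{\mathcal E}\cdot\vec{\mathcal B}.
$$

To second order in the boson fields, $a^2=g^2e_z^2$ and $b=\beta+gb_z+g^2(b_\perp^2-e_\perp^2)/2\beta$. Therefore

$$
\begin{aligned}
\mathcal M^{(2)}_{\parallel\parallel}&=\mathcal N\kappa_1\kappa_2\left[G-(C'/\beta)\cosh y\cos\theta\right],\\
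\mathcal M^{(2)}_{\perp\perp}&=\mathcal N\kappa_1\kappa_2\left[(C'/\beta)\cosh y\cos\theta-C''\right],\\
\mathcal M^{(2)}_{\perp\parallel}&=-\mathcal N\kappa_1\kappa_2\,(C'/\beta)\sinh y\sin\theta .
\end{aligned}\tag{17}
$$

Primes on $C$ denote derivatives in $\beta$, and with $\mu=m^2/2\beta$,

$$
\begin{aligned}
C&=\int_0^\infty\frac{dT}{T^2}e^{-m^2T}(z\coth z-1)=2\beta\left[\ln\frac{\Gamma(\mu)}{\sqrt{2\pi}}-\left(\mu-\tfrac12\right)\ln\mu+\mu\right],\\
G&=\frac23\int_0^\infty dT\,e^{-m^2T}z\coth z=\frac{2\beta}{3m^4}+\frac{\psi'(1+\mu)}{3\beta}.
\end{aligned}\tag{18}
$$

Expanding Eq. (13) to second order in $\kappa_j$ and integrating over $v$ reproduces Eq. (17) at each $T$. This checks the kernels to all orders in the field.

### B. Strong magnetic field

Let $\beta\to\infty$ at fixed momenta with $W<4m^2$. The expansion involves two elementary functions,

$$
\begin{aligned}
I_0(p^2)&=\int_0^1\frac{dv}{m^2-v(1-v)p^2}=\frac{4\arcsin(\sqrt{p^2}/2m)}{\sqrt{p^2(4m^2-p^2)}},\\
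I_2(p^2)&=\int_0^1\frac{(1-2v)^2\,dv}{m^2-v(1-v)p^2}=\frac{4-(4m^2-p^2)I_0(p^2)}{p^2}.
\end{aligned}\tag{19}
$$

Define $\ell=1+\ln(\beta/\pi m^2)$ and $n_j=\kappa_j+\kappa_k\cosh y$. Appendix A shows that, with an error $O(\beta^{-2}\ln\beta)$,

$$
\begin{aligned}
\mathcal M_{\parallel\parallel}={}&2\mathcal N\beta\,\mathcal T\,e^{-(\kappa_1^2+\kappa_2^2+\kappa_1\kappa_2\cos\theta)/2\beta}\cos\frac{\kappa_1\kappa_2\sin\theta}{2\beta}\\
&+\frac{\mathcal N\kappa_1\kappa_2}{\beta}\Big\{\frac{\pi^2}{18}-\ell\cosh y\cos\theta-\frac12n_1n_2\cos\theta\,I_2(W)\\
&\qquad+\frac12\sum_{j=1,2}(\kappa_j+\kappa_k\cos\theta)\left[\kappa_k\cosh y\,I_2(\kappa_k^2)+\kappa_jI_0(\kappa_k^2)\right]\Big\},\\[4pt]
\mathcal M_{\perp\perp}={}&\frac{\mathcal N\kappa_1\kappa_2}{\beta}\Big\{\ell\cosh y\cos\theta-1+\frac12\kappa_1\kappa_2\sinh^2y\cos\theta\,I_2(W)\Big\},\\[4pt]
\mathcal M_{\perp\parallel}={}&-\frac{\mathcal N\kappa_1\kappa_2}{\beta}\sinh y\sin\theta\,\Big\{\ell+\frac12\kappa_2n_2I_2(W)-\frac12\kappa_2^2I_2(\kappa_2^2)\Big\}.
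\end{aligned}\tag{20}
$$

The first line is the LLL term, known from Ref. [5]. In our notation their result is

$$
\mathcal T=\frac{W(W-4m^2)I_0(W)+\sum_j\left[4m^2(P+\kappa_j^2)-\kappa_j^2W\right]I_0(\kappa_j^2)}{\kappa_1\kappa_2\,(W+4m^2\sinh^2y)}. \tag{21}
$$

The remaining lines come from the excited levels. They have three consequences.

1. The excited levels contribute nothing at order $\beta^0$. The LLL term, with its Gaussian factor kept, is accurate to relative order $\beta^{-2}\ln\beta$.

2. Amplitudes with a $\perp$ boson decrease as $\beta^{-1}\ln\beta$. They are not exponentially small, contrary to the conclusion of Ref. [4].

3. The mixed amplitudes differ. Using $I_2=1/(3m^2)+p^2/(30m^4)+\dots$, the leading term of their difference at small momenta is

$$
\mathcal M_{\perp\parallel}-\mathcal M_{\parallel\perp}\simeq\frac{\mathcal N\kappa_1^2\kappa_2^2(\kappa_1^2-\kappa_2^2)}{30\,\beta m^4}\sinh y\cosh y\sin\theta. \tag{22}
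$$

The three $I_2(W)$ terms in Eq. (20) come from different integrals, which provides a check. They combine into the single gauge invariant structure $-(\mathcal N/2\beta)I_2(W)\,\vec u_1\cdot\vec u_2$. Here $u_j^a=(p_j^a\epsilon_j^\alpha-p_j^\alpha\epsilon_j^a)\tilde w_\alpha$, with $a=1,2$ and $\tilde w=\kappa_1\epsilon_{1\parallel}+\kappa_2\epsilon_{2\parallel}$.

### C. Weak magnetic field at high perpendicular momentum

At fixed $m_\phi$, Eq. (4) forces bosons with large $\kappa_j$ to be nearly collinear. The region is therefore described by $\beta\to0$ at fixed

$$
\chi_j=\beta\kappa_j,\qquad Y=y/\beta,\qquad \Theta=\theta/\beta,\qquad m_\phi^2\to\chi_1\chi_2(Y^2+\Theta^2). \tag{23}
$$

Let $\chi=\chi_1+\chi_2$, so that $\chi/m^3$ is the usual dynamical parameter [11], and introduce

$$
X_1=\chi_1v_1v_3,\qquad X_2=\chi_2v_2v_3,\qquad X_3=\chi v_1v_2 .
$$

The exponent (8) tends to

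$$
\begin{aligned}
\Phi^\times&=Tv_1v_2m_\phi^2-2iT^2\chi_1\chi_2\Theta\,v_1v_2v_3+\tfrac13T^3Q,\\
Q&=(X_1+X_2+X_3)^2-4X_1X_2=\prod_\pm\left[\left(\sqrt{X_1}\pm\sqrt{X_2}\right)^2+X_3\right].
\end{aligned}\tag{24}
$$

The cubic coefficient is a Källén function, and its factorization is what lets us control the integrals. To write the kernels, define

$$
\Omega=T(2v_3-1)+i\Theta,\qquad r_j=T(X_k-X_j-X_3)+i\chi_kv_k\Theta,\qquad \Sigma^\times=\tfrac12\chi_1\chi_2(T^2-\Omega^2-Y^2).
$$

After use of Eq. (15), the kernels (14) become polynomials:

$$
\begin{aligned}
K^\times_{\parallel\parallel}&=-\mathcal D\Phi^\times/T+4\chi_1\chi_2v_1v_2Y^2+\Sigma^\times,\\
K^\times_{\perp\perp}&=-\mathcal D\Phi^\times/T-4r_1r_2-2T(\chi_1r_2+\chi_2r_1)-\Sigma^\times,\\
K^\times_{\perp\parallel}&=i\chi_1Y\left[\chi_2\Omega-2v_1(2r_1+\chi_1T)\right].
\end{aligned}\tag{25}
$$

The Landau thresholds of the exact amplitude become dense as $\beta\to0$. We therefore take the limit at fixed ${\rm Im}\,m^2<0$, which averages over them. Appendix B shows that, for any such imaginary part, $\mathcal M_{ab}=\mathcal M^\times_{ab}+O(\beta^2)$, where

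$$
\mathcal M^\times_{ab}=\mathcal N\sum_\pm\int d^2v\int_0^{\infty e^{i\pi/3}}dT\;e^{-m^2T+\Phi^\times}K^\times_{ab}. \tag{26}
$$

The $T$ integral is of incomplete Airy type. The full integral converges absolutely for real $m>0$ and every $m_\phi$, so the imaginary part can now be removed.

As a check, take $m_\phi=0$ and $\chi\ll m^3$. Equation (26) gives $\mathcal N\chi_1\chi_2/m^6$ times $28/45$ for $\parallel\parallel$ and $16/45$ for $\perp\perp$. Both values agree with Eq. (17).

Now let $\chi\to\infty$ at fixed $m$, $m_\phi$ and $x=\chi_1/\chi\in(0,1)$. Appendix B shows that the amplitudes saturate:

$$
\mathcal M^\times_{\parallel\parallel}\to2\mathcal Nf_\parallel(x),\qquad \mathcal M^\times_{\perp\perp}\to2\mathcal Nf_\perp(x),\qquad \mathcal M^\times_{\perp\parallel},\ \mathcal M^\times_{\parallel\perp}\to0. \tag{27}
$$

The limits are real, absolutely convergent integrals of rational functions:

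$$
\begin{gathered}
f_a(x)=\int d^2v\,\frac{\frac13\mathcal DQ-R_a}{Q},\qquad R_\parallel=2\chi_1\chi_2v_3(1-v_3),\\
R_\perp=4(X_1-X_2)^2-4X_3^2-2(\chi_1X_1+\chi_2X_2-\chi X_3).
\end{gathered}\tag{28}
$$

They do not depend on the field, the scalar mass or the orientation of the collision plane. The fermion mass survives only in $\mathcal N$. The limit is never trivial, because

$$
f_\parallel(x)\le-\tfrac13\qquad\text{for all }0<x<1. \tag{29}
$$

The vacuum amplitude grows as $\ln^2(m_\phi^2/m^2)$ when $m_\phi\gg m$. No such logarithm appears when the large scale is $\chi$.

## VI. Effect of the field on the cross section

Consider first the head-on configuration of Ref. [4], with $y=0$ and $\theta=\pi$. The mixed amplitudes vanish there, so the difference (22) does not affect the curves shown in that work. At low energy and weak field, Eq. (17) multiplies $\mathcal M_{\perp\perp}$ by $1-8\beta^2/15m^4$ and $\mathcal M_{\parallel\parallel}$ by $1+\beta^2/5m^4$. The ratio to the vacuum cross section is $\sigma/\sigma_0=1-\beta^2/3m^4$, which agrees with the inhibition found there.

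High momentum changes this behavior. In vacuum, $\sum|\mathcal M_{ab}|^2=2\mathcal N^2m_\phi^4J^2$. For $m_\phi<2m$ we also have $J\le1/[3(m^2-m_\phi^2/4)]$. Equations (27) and (29) then give

$$
\lim_{\chi\to\infty}\frac{\sigma}{\sigma_0}=\frac{2\,(f_\parallel^2+f_\perp^2)}{m_\phi^4J^2}\;\ge\;2\left(\frac{m^2}{m_\phi^2}-\frac14\right)^2. \tag{30}
$$

For the value $m/m_\phi=170/125$ used in Ref. [4], the right-hand side exceeds $5$. For a light scalar the enhancement grows as $(m/m_\phi)^4$.

## VII. Conclusions

We have reduced the on-shell $VV\phi$ vertex in a magnetic field to four finite scalar integrals and determined their behavior in two regions.

In a weak field at high perpendicular momentum, the amplitudes are given by Eq. (26) and saturate at large $\chi$. For $m_\phi\le m$ the saturated cross section exceeds the vacuum one, which reverses the low momentum trend. In a strong field, Eq. (20) gives all four amplitudes through order $1/B$. It shows that three form factors are not enough and that the perpendicular modes are suppressed only by a power.

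These results hold at order $hg^2$ in a constant field, so the dispersion and absorption of the external bosons are neglected. The limits leading to Eq. (27) are taken in the stated order, and no uniformity is claimed as $x\to0$ or $1$. We have not reduced $f_\parallel$ and $f_\perp$ to elementary functions.

## Appendix A: Proper time integration in a strong field

Set $s_j=Tv_j$, $\xi_j=e^{-2\beta s_j}$, $\eta=e^{i\theta}$ and $E=T^{-1}e^{-m^2T+\Phi_\parallel}$. Then

$$
\mathcal M_{ab}=\mathcal N\beta\sum_\pm\int d^3s\;E\,e^{\Phi_\perp}K_{ab}/S. \tag{A1}
$$

Both $\Phi_\perp$ and $K_{ab}/S$ are rational in the $\xi_j$, and their denominators are powers of $1-\xi_1\xi_2\xi_3$.

We subtract from the integrand its Taylor terms of degree zero and two in $(\kappa_1,\kappa_2)$. Their integral is Eq. (17), where

$$
C'=\ell+O(\beta^{-1}),\qquad C''=\beta^{-1}+O(\beta^{-2}),\qquad G=\frac{2\beta}{3m^4}+\frac{\pi^2}{18\beta}+O(\beta^{-2}). \tag{A2}
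$$

It remains to compute the subtracted integral.

### 1. Terms with two or more excited lines

Replace $F=e^{\Phi_\perp}K/S$ by

$$
F(\xi_1,0,0)+F(0,\xi_2,0)+F(0,0,\xi_3)-2F(0,0,0).
$$

In the delta function term, where $\xi_3=1$, simply set $\xi_1=\xi_2=0$. We now bound the error.

For $z\ge1$, $F$ is smooth in the $\xi_j$. The part of the discarded function of degree $2n$ in the momenta is then bounded by a multiple of $\beta^{1-n}\sum_{i<j}\xi_i\xi_j$. For every pair $i\neq j$ we also have $\Phi_\parallel\le{\rm const}\,(s_i+s_j)$, because $s_as_b/T\le\min(s_a,s_b)$.

After the subtraction, the discarded contribution is therefore at most a multiple of

$$
\sum_{i<j}\int\frac{d^3s}{T}\,e^{-(m^2-W/4)T}\,\xi_i\xi_j\,(1+z_i+z_j)^2=O(\beta^{-2}\ln\beta).
$$

The delta function term obeys the same estimate, with $\delta(s_3)$ in place of $\beta\xi_3$.

For $z\le1$ we have $K/S=O(\beta/z^2)$ and $\Phi=O(T)$, so the subtracted exact integrand contributes $O(\beta^{-2})$. The replacement contributes the same order, since its kernel is $O(1/T)$ and its exponent is $O(1/\beta)$.

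### 2. Terms with at most one excited line

Define

$$
\begin{gathered}
\Phi_0=-\frac{\kappa_1^2+\kappa_2^2+\kappa_1\kappa_2\eta}{2\beta},\qquad c_j=\frac{\kappa_j(\kappa_j+\kappa_k\eta)}{2\beta}\ \ (j=1,2),\qquad c_3=\frac{\kappa_1\kappa_2\bar\eta}{2\beta},\\
K_0=\frac{2\cosh y}{T}+\kappa_1\kappa_2\left(1+4v_1v_2\sinh^2y\right).
\end{gathered}
$$

Dropping products of different $\xi_j$, Eqs. (8) and (14) become

$$
\begin{aligned}
\Phi_\perp&\to\Phi_0+c_1\xi_1+c_2\xi_2-c_3\xi_3,\\
K_{\parallel\parallel}/S&\to K_0-\cosh y\left[2\beta c_3\xi_3+\delta(s_3)\right],\\
K_{\perp\perp}/S&\to\bar\eta\left[2\beta\xi_3(1-c_3\xi_3)+P\xi_3-\delta(s_3)\right],\\
K_{\perp\parallel}/S&\to i\kappa_1\sinh y\left[\kappa_2\bar\eta(2v_1-1)\xi_3-2v_1(\kappa_1+\kappa_2\eta)\xi_1\right].
\end{aligned}\tag{A3}
$$

In the third line we replaced $\cos\theta$ by $\bar\eta$ in the delta function term. This is allowed under $\sum_\pm$, because $\Phi_0-c_3$ is even in $\theta$.

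The terms with an explicit $2\beta$ are derivatives in $s_3$. Integrating them by parts, the two diagonal amplitudes become $\mathcal N\sum_\pm\beta e^{\Phi_0}$ times

$$
\begin{aligned}
\perp\perp:&\quad\bar\eta\int d^3s\;\xi_3e^{-c_3\xi_3}(\partial_3+P)E,\\
\parallel\parallel:&\quad\mathcal T+\int d^3s\Big[\sum_{j=1,2}(e^{c_j\xi_j}-1)K_0+(e^{-c_3\xi_3}-1)(K_0+\cosh y\,\partial_3)\Big]E,
\end{aligned}\tag{A4}
$$

with $\partial_3=\partial/\partial s_3$ and the subtraction understood.

The quantity $\mathcal T=\int d^3s\,[K_0-\cosh y\,\delta(s_3)]E$ is the LLL triangle (21). Its expansion begins with $\kappa_1\kappa_2/3m^4$. The term subtracted from it is thus restored by the leading term of $G$.

### 3. Boundary integrals

Each remaining factor $\xi_j$ localizes one proper time:

$$
\beta\int_0^\infty ds\,e^{-2\beta s}F(s)=\frac{F(0)}2+\frac{F'(0)}{4\beta}+O(\beta^{-2}\ln\beta), \tag{A5}
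$$

provided $F''=O(\ln s)$ as $s\to0$.

The degree $2n$ part of $E$ is $e^{-m^2T}$ times a homogeneous function of degree $n-1$ in the $s_j$, smooth on the triangle. Power counting then shows that the condition on $F''$ holds for the subtracted integrals in which we keep $F'(0)$. The other integrals carry an extra factor $c_j$ or $s_1$. For them we need only $F(0)$, and $F'=O(\ln s)$ suffices.

On $s_3=0$, let $\nu=v_1-v_2$ and

$$
\Delta=m^2-\tfrac14W(1-\nu^2),\qquad U=\tfrac12(\kappa_1^2-\kappa_2^2)\nu+\tfrac12W\nu^2 .
$$

Then $\int ds_1ds_2\,E\,(\cdots)=\int dT\,\langle e^{-T\Delta}\cdots\rangle$, where the brackets now average over $-1<\nu<1$. Moreover,

$$
\partial_3\ln E=-\frac1T+U-P-\Delta,\qquad \partial_3^2\ln E=\frac1{T^2}-\frac2T(U-P-\Delta+m^2).
$$

Up to terms removed by the subtraction, the integrals of $e^{-T\Delta}/T$ and $e^{-T\Delta}/T^2$ over $T$ are $-\Lambda$ and $\Delta\Lambda$, with $\Lambda=\ln(\Delta/m^2)$. Integration by parts in $\nu$ gives

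$$
\langle\Lambda\rangle=-\tfrac12WI_2(W),\qquad \langle3\nu^2\Lambda\rangle=-\tfrac12W\langle\nu^4/\Delta\rangle .
$$

Let $\doteq$ denote equality up to a momentum independent term, or up to a polynomial of degree two in Eq. (A7). On $s_3=0$ we obtain

$$
\int(\partial_3+P)E\doteq\langle\Lambda+U/\Delta\rangle=0, \tag{A6}
$$

$$
\int\partial_3(\partial_3+P)E\doteq\Big\langle\Big[\tfrac W2(1+3\nu^2)-3P\Big]\Lambda+\frac{U(U-P)}{\Delta}\Big\rangle=\kappa_1^2\kappa_2^2\sinh^2y\;I_2(W), \tag{A7}
$$

$$
\int(K_0+\cosh y\,\partial_3)E\doteq\left(W\cosh y-\kappa_1\kappa_2\sinh^2y\right)I_2(W)=n_1n_2I_2(W), \tag{A8}
$$

$$
\int(2v_1-1)E=0,\qquad \int\partial_3\left[(2v_1-1)E\right]\doteq\langle\Lambda+\nu U/\Delta\rangle=-\kappa_2n_2I_2(W). \tag{A9}
$$

On $s_1=0$ the same formulas, with $W$ replaced by $\kappa_2^2$, give

$$
\int K_0E\doteq\kappa_2^2\cosh y\,I_2(\kappa_2^2)+\kappa_1\kappa_2I_0(\kappa_2^2),\qquad \int\frac ET\doteq\frac12\kappa_2^2I_2(\kappa_2^2). \tag{A10}
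$$

The face $s_2=0$ follows by exchanging the labels.

Further powers of $\Phi_0$ and $c_j$ in these integrals either multiply the vanishing values in Eqs. (A6) and (A9), or contribute $O(\beta^{-2}\ln\beta)$. The sum over orderings acts as

$$
\eta,\ \bar\eta\to2\cos\theta,\qquad i\bar\eta\sinh y\to2\sinh y\sin\theta,\qquad i\eta\sinh y\to-2\sinh y\sin\theta .
$$

Inserting Eqs. (A5)–(A10) in Eqs. (A3) and (A4), and restoring Eq. (17) with Eq. (A2), gives Eq. (20).

## Appendix B: Proper time integration at high perpendicular momentum

### 1. The limit $\beta\to0$

Let $\gamma=-{\rm Im}\,m^2>0$ and ${\rm Re}\,m^2>0$. After the $v$ integration, the integrand of Eq. (13) is analytic for ${\rm Re}\,T>0$ and in the disk $|z|<\pi$.

We first show that ${\rm Re}\,\Phi_\perp\le0$ when ${\rm Re}\,T>0$. For paths parametrized on the unit interval, the transverse action has the kernel $A=A_0/T+iA_1$, with $A_0$ positive and $A_1$ real and symmetric. We have $\Phi_\perp=-\frac12\,jA^{-1}j$ for a real source $j$. Setting $\zeta=A^{-1}j$ gives

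$$
{\rm Re}\,(jA^{-1}j)={\rm Re}(1/T)\;\bar\zeta A_0\zeta\ge0 .
$$

The continuation to ${\rm Im}\,m^2<0$ is thus given by the contour $0\to i/\beta\to i/\beta+1/W\to i\infty+1/W$.

On the last two pieces, ${\rm Re}\,\Phi\le1/4$ and $|S|$ is bounded below by a multiple of $\beta/W$. Since $W=O(\beta^{-2})$, their contribution is at most a power of $1/\beta$ times $e^{-\gamma/\beta}$.

On the first piece, both $\Phi$ and $\Phi^\times$ are purely imaginary, so $|e^\Phi-e^{\Phi^\times}|\le|\Phi-\Phi^\times|$. At fixed values of the variables (23), the exponent and the kernels are even analytic functions of $\beta$. Taylor's theorem for $|z|\le1$ bounds the difference of the $v$-integrated integrands by $\beta^2e^{-\gamma|T|}$ times a polynomial in $|T|$. There is no singular term at $T=0$, because the poles cancel in both.

This proves $\mathcal M=\mathcal M^\times+O(\beta^2)$, with the integral in Eq. (26) taken along the imaginary axis.

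### 2. Rotation of the contour

The factorization (24) gives $Q\ge X_3^2$ and $Q\ge4X_3\sqrt{X_1X_2}$. Hence

$$
v_1v_2\le\left(Q/\chi^2\right)^{1/3},\qquad v_1v_2v_3\le\left(Q/8\chi_1\chi_2\right)^{2/3}. \tag{B1}
$$

Put $T=|T|e^{i\alpha}$, $\varrho=|T|Q^{1/3}$ and $\varepsilon=m_\phi(\chi_1\chi_2)^{-1/6}$. For $\pi/3\le\alpha\le\pi/2$ we have $\sin2\alpha\le2\cos\alpha$ and $\cos3\alpha\le-2\cos\alpha$. Together with $|\Theta|\le m_\phi/\sqrt{\chi_1\chi_2}$, Eq. (B1) then yields

$$
{\rm Re}\,\Phi^\times\le\cos\alpha\left(\varepsilon^2\varrho+\varepsilon\varrho^2-\tfrac23\varrho^3\right). \tag{B2}
$$

The right-hand side is bounded above uniformly in $v$ and $T$. The factor $e^{-m^2T}$ decays exponentially throughout the sector, so the contour can be rotated to $\alpha=\pi/3$. On that ray the decay persists at $\gamma=0$. This proves Eq. (26).

### 3. Large $\chi$

Rescaling $T$, $Y$ and $\Theta$ by $\chi^{2/3}$ shows that $\chi\to\infty$ is equivalent to setting $\chi=1$ and sending $m^2$ in the exponent, $Y$ and $\Theta$ to zero. For $\varepsilon\le1$, Eq. (B2) gives $|e^{\Phi^\times}|\le{\rm const}\times e^{-|T|^3Q/6}$ on the ray.

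The diagonal kernels are $T^2(R_a-\frac13\mathcal DQ)+O(\varepsilon|T|+\varepsilon^2)$, and the mixed ones are $O(\varepsilon|T|+\varepsilon^2)$. Dominated convergence therefore applies if $(|R_a|+|\mathcal DQ|)/Q$ and $Q^{-2/3}$ are integrable over the triangle.

To verify this, write $v_1=ut$ and $v_2=u(1-t)$. Then $d^2v=u\,du\,dt$, $\mathcal D=u\partial_u$, and

$$
Q=u^2\prod_\pm\left[(1-u)\left(\sqrt{\chi_1t}\pm\sqrt{\chi_2(1-t)}\right)^2+u\chi\,t(1-t)\right]. \tag{B3}
$$

The function $Q$ vanishes only at the three corners. There $R_a$ and $\mathcal DQ$ are $O(d)$, where $d$ is the distance to the corner.

- Near $v_1=1$ or $v_2=1$, $Q$ is comparable to $d^2$, and both integrals converge.
- Near $v_3=1$, $Q$ is comparable to $u^2[(t-t_0)^2+u]$ with $t_0=\chi_2/\chi$. Both integrals are then bounded by a multiple of $\int du/\sqrt u$.

Finally, along the ray $\int dT\,T^2e^{T^3Q/3}=-1/Q$, and the two orderings contribute equally. This proves Eqs. (27) and (28).

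### 4. The bound on $f_\parallel$

Each bracket in Eq. (B3) has the form $(1-u)a+ub$ with $a,b\ge0$, so $u\partial_u$ of its logarithm is at most one. Hence $\mathcal D\ln Q\le4$. Since the triangle has area $1/2$,

$$
\frac13\int d^2v\,\frac{\mathcal DQ}{Q}\le\frac23 .
$$

On the other hand, $X_1+X_2+X_3=\sum_{j=1,2}\chi_jv_j(1-v_j)$, so that $Q\le(\chi_1v_1+\chi_2v_2)^2$. It follows that

$$
\int d^2v\,\frac{R_\parallel}{Q}\ge\int_0^12(1-u)\,du\int_0^1\frac{\chi_1\chi_2\,dt}{[\chi_1t+\chi_2(1-t)]^2}=1 .
$$

Subtracting the two estimates gives Eq. (29).
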